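\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\ti}{\widetilde}
\newcommand{\LR}[1]{\langle #1\rangle}

\title[An optimal criterion for unconditional uniqueness]{An optimal criterion for unconditional uniqueness for nonlinear dispersive equations}
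\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kishimoto derived unconditional uniqueness for an abstract dispersive equation from a few multilinear estimates, some in the data space and some in a weaker space. We weaken these hypotheses. In the data space we ask only for a Bourgain-type estimate on free waves which gains a power $\ka\in(0,\frac12]$ of the length of the time interval. In the weaker space we ask for a bound on the time integral of the nonlinearity which gains a power $\de$. We prove unconditional uniqueness when $\de>0$ and $(1-2\ka)(5-6\de)\le2$, and we give counterexamples for all other pairs $(\ka,\de)$. Kishimoto's condition for equations with derivative loss lies on the edge $\ka=\frac12$ of this region.

The proof uses no normal form reduction. As applications, we obtain new uniqueness results for the modulated KdV and Benjamin--Ono equations, and for the cubic fractional Schr\"odinger equation at the endpoint regularity.
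\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Cauchy problem has the property of \emph{unconditional uniqueness} (UU) in a space $Y$ if two solutions in $C_TY:=C([0,T];Y)$ with the same initial value coincide. Rough solutions of dispersive equations are usually constructed in smaller auxiliary spaces, so UU needs a separate proof. The question goes back to Kato \cite{Kato}.

On the torus, the main tool has been the normal form reduction. Babin, Ilyin and Titi \cite{BIT} used it for the KdV equation. Guo, Kwon and Oh \cite{GKO} iterated it infinitely many times for the cubic Schr\"odinger equation, and Kwon, Oh and Yoon \cite{KOY} reduced the iteration to estimates of the lowest degree. Other methods for Schr\"odinger equations are found in \cite{CH,HS,LZ}, and related general schemes for well-posedness and smoothing in \cite{CS,COS}.

The work closest to ours is Kishimoto's criterion \cite[Theorem 1.1]{K} for the equation
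\begin{equation}\label{lattice}
\p_t\om_n=\sum_{n=n_1+\dots+n_p}e^{it\phi}m\,\om_{n_1}\cdots\om_{n_p}+\cR[\om]_n,\qquad n\in\Z^d .
\end{equation}
Here $p\ge2$, and the real phase $\phi$ and the multiplier $m$ are functions of $(n,n_1,\dots,n_p)$. The data space is $Y=\ell^2_s$, with norm $\|\LR n^sf\|_{\ell^2}$. To recall the criterion, let $X$ be a Banach space of sequences such that $|f|\le|g|$ implies $\|f\|_X\lec\|g\|_X$, and put
\[
\A_g(f_1,\dots,f_p)_n:=\sum_{n=n_1+\dots+n_p}|m|\,g(\phi)f_1(n_1)\cdots f_p(n_p).
\]
We say that $\A_g$ has type $(Z,Z')$ if it is bounded into $Z'$ whenever any one argument is in $Z'$ and the others are in $Z$. Kishimoto proves UU in $Y$ under three assumptions. The remainder $\cR$ is bounded and Lipschitz on bounded subsets of $C_TY$; the map $\A_1:Y^p\to X$ is bounded, which is called $(A3)$; and one of the following holds.
\begin{itemize}
\item[{$[A]$}] $(A1)$: $\A_g$ has type $(Y,Y)$ for $g=\LR\phi^{-1/2}$. \ $(A2)$: $\A_g$ has type $(Y,X)$ for $g=\LR\phi^{\de-1}$ with some $\de\in(0,\frac12)$.
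\item[{$[B]$}] There are $s_1<s<s_2$ such that, with $Y_i=\ell^2_{s_i}$, the maps $\A_g$ with $g=\chi_{[\mu,\mu+1)}$ have types $(Y_1,Y_1)$ and $(Y_1,X)$ uniformly in $\mu\in\Z$, and $\A_1$ has types $(Y_2,Y_2)$ and $(Y_2,X)$.
\end{itemize}

Condition $[A]$ is the one that allows derivative loss. As \cite[Remark 1.2]{K} points out, $(A1)$ looks restrictive, and it resembles the Bourgain space estimate which gives conditional well-posedness. One would like to know whether an estimate of the latter kind can replace $(A1)$. We show that the answer depends on how much that estimate gains on short time intervals, and we find the exact threshold.

\medskip
Our setting is as follows. Let $Y$ be a Hilbert space, continuously embedded in a Banach space $X$. Both are regarded as real spaces, so complex conjugates are allowed in the nonlinearity. We consider
\begin{equation}\label{eq}
\om(t)=\om_0+\int_0^t\Big(N(t')\big(\om(t'),\dots,\om(t')\big)+\cR[\om](t')\Big)\,dt'
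\end{equation}
under two standing assumptions.
\begin{itemize}
\item[$(N)$] The $p$-linear maps $N(t):Y^p\to X$ are uniformly bounded, and $N(t)(f_1,\dots,f_p)$ is continuous in $t$ with values in $X$.
\item[$(R)$] For each $T'\le T$, $\cR$ maps $C_{T'}Y$ to itself and commutes with restriction to shorter intervals $[0,T'']$. It is bounded and Lipschitz on bounded sets, uniformly in $T'$.
\end{itemize}
Compatibility with restriction is also used, tacitly, in \cite{K}.

By an interval we mean a closed subinterval $I=[a_I,b_I]$ of $[0,T]$ with $0<|I|\le1$. Let $\D(I)$ consist of $I$ and all intervals obtained from it by repeated bisection. Put
\[
N_J:=\int_JN(t)\,dt,\qquad \Lambda_J(f_0,\dots,f_p):=\big\langle f_0,N_J(f_1,\dots,f_p)\big\rangle\quad(f_0\in Y^*).
\]
For $0\le j\le p$, let $\Lambda_J^j$ be the linear functional obtained from $\Lambda_J$ by fixing all $f_l$ with $l\ne j$. Our two main hypotheses involve only arguments that are constant in time, that is, free waves.
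\begin{itemize}
\item[$(Y)_\ka$] Each $N_J$ maps $Y^p$ to $Y$, and for all $I$ and $0\le j\le p$,
\[
\sum_{J\in\D(I)}\|\Lambda^j_J\|^2\le C|I|^{2\ka}\prod_{l\ne j}\|f_l\|^2 .
\]
\item[$(X)_\de$] For all $J$, $1\le j\le p$ and $f_1,\dots,f_p\in Y$,
\[
\|N_J(f_1,\dots,f_p)\|_X\le C|J|^\de\|f_j\|_X\prod_{l\neq j}\|f_l\|_Y .
\]
\end{itemize}
For a function $u$ we write $u_J:=u(b_J)-u(a_J)$ and define
\[
e_I(u):=\Big(\sum_{J\in\D(I)}\|u_J\|_Y^2\Big)^{1/2},\qquad
\|u\|_{S(I)}:=\sup_I\|u\|_Y+\sup_{I'\subset I}e_{I'}(u).
\]
We call $e_I(u)$ the \emph{energy} of $u$; it is a dyadic version of the $H^{1/2}_tY$ seminorm. The Banach space $S(I)$ of $u\in C(I;Y)$ with finite norm takes the place of the Bourgain space.

\begin{thm}\label{thm:main}
Assume $(N)$, $(R)$ and $(Y)_\ka$ for some $0<\ka\le\frac12$. Then \eqref{eq} has a solution in $S([0,\tau])$ for each $\om_0\in Y$, with $\tau=\tau(\|\om_0\|_Y)>0$. Assume in addition one of the following.
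\begin{itemize}
\item[{$[A^*]$}] $(X)_\de$ holds for some $\de\in(0,1]$ with
\begin{equation}\label{curve}
(1-2\ka)(5-6\de)\le2 .
\end{equation}
\item[{$[B^*]$}] For each $r>0$ there are $\tau,C>0$ with this property. If $|I|\le\tau$, and $u,\ti u\in S(I)$ solve $\p_tu=N(t)(u,\dots,u)+F$ with the same $F\in C(I;Y)$, and $u,\ti u,F$ have norms at most $r$, then $\sup_I\|u-\ti u\|_X\le C\|u(a_I)-\ti u(a_I)\|_X$.
\end{itemize}
Then \eqref{eq} has at most one solution in $C_TY$.
\end{thm}

The range of exponents in $[A^*]$ cannot be enlarged, even among equations of the form \eqref{lattice}.

\begin{thm}\label{thm:sharp}
Let $0<\ka\le\frac12$ and $0\le\de\le1$. Suppose that $\de=0$ or that \eqref{curve} fails. Then there are an equation \eqref{lattice} with $d=1$, $p=3$, $\cR=0$, $Y=\ell^2$, and a weighted $\ell^2$ space $X\supset Y$, such that:
\begin{enumerate}
\item $(N)$, $(Y)_\ka$ and $(X)_\de$ hold, and so do $(A3)$ and the estimate in $(A2)$ with this $\de$;
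\item for some $\tau>0$ there are two different solutions in $C_\tau Y$ with the same initial value.
\end{enumerate}
\end{thm}

\begin{rem}
(i) Theorem \ref{thm:main} contains Kishimoto's theorem. We show in Section \ref{sec:compare} that $[A]$ implies $(Y)_{1/2}$ and $[A^*]$, and that $[B]$ implies $[B^*]$ and $(Y)_\ka$ for some $\ka>0$. The new part is $[A^*]$. The sufficiency of $[B^*]$ is an instance of a known stability argument, see \cite[Chapter 2]{B} and \cite[Section 2]{LZ}, and we include it to cover both cases of \cite{K}.

(ii) By \eqref{curve}, $\ka=\frac3{10}$ suffices for every $\de>0$, and every $\ka>0$ suffices if $\de\ge\frac12$. The improvement on $(A1)$ is by a power. Under $(A1)$, the interactions with $|\phi|\sim\Omega$ have norm $O(\Omega^{1/2})$, whereas $(Y)_\ka$ allows norms as large as $\Omega^{1-\ka}$ up to a logarithm (Lemma \ref{lem:block} with $D\sim\Omega$). Moreover, our hypotheses contain no absolute values and need no Fourier structure.

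(iii) Condition $(Y)_\ka$ holds if the first Picard iterate of free waves and its $p$ adjoints lie in $H^b_tY$ with $b=\frac12+\ka<1$; see Lemma \ref{lem:morrey}. For the iterate itself, this is a bound in $X^{s,b}$.

(iv) Theorem \ref{thm:sharp} concerns the abstract class, and a particular equation may have UU outside the range \eqref{curve}. We do not know whether \eqref{curve} is optimal when $p=2$, and we do not treat $\ka=0$.
\end{rem}

We give two applications, both with $\ka=\frac12$. Following \cite{CaG}, call a continuous function $w$ \emph{$(\rho,\gamma)$-irregular} if $|\int_Je^{iaw(t)}dt|\lec|J|^\gamma\LR a^{-\rho}$ for all real $a$ and all $J$.

\begin{thm}\label{thm:kdv}
Let $w$ be $(\rho,\gamma)$-irregular with $\frac12<\gamma<1$. If $\rho>\frac34$, mean-zero solutions of the modulated KdV equation $\p_tu+\p_x^3u\cdot\p_tw=\p_x(u^2)$, taken in Duhamel form, are unique in $C_TL^2(\T)$. If $\rho>\frac32$, the same is true for the modulated Benjamin--Ono equation $\p_tu-\mathcal H\p_x^2u\cdot\p_tw=\p_x(u^2)$.
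\end{thm}

Gubinelli, Li, Li and Oh \cite{GLLO} proved this for $\rho>\frac54$ and $\rho>\frac52$, respectively. Brownian motion is almost surely $(\rho,\gamma)$-irregular for every $\rho<1$ and some $\gamma>\frac12$ \cite{CaG}. Thus the KdV equation with Brownian modulation, which their method does not reach, is now included.

\begin{thm}\label{thm:fnls}
Let $\frac12<\alpha<1$ and $s\ge\max\{\frac16,\frac{1-\alpha}2\}$. Then solutions of $i\p_tu+(-\p_x^2)^\alpha u=\pm|u|^2u$ are unique in $C_TH^s(\T)$.
\end{thm}

This adds the endpoint $s=\frac{1-\alpha}2$ to \cite[Theorem 4.1]{K}. Conditional well-posedness at that endpoint was proved in \cite{CHKL}.

\medskip
We now describe the proof in case $[A^*]$. The goal is to show that every solution has finite energy. We expand its increments in dyadic Riemann sums, as in the sewing lemma \cite{G} and its use for dispersive equations in \cite{ChG}. The series converges in $X$, but at first nothing is known about it in $Y$. So we measure the distance $\eta(h)$, in $X$, from the solution to the objects of energy at most one on intervals of length $h$. With $\si=\frac12-\ka$, the equation gives roughly
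\[
\eta\big((h_1h_2)^\si\big)\lec\eta(h_1)^{1/(3-4\de)}+\eta(h_2)^{1/(2-2\de)} .
\]
The number $5-6\de$ is the sum of the two denominators. Under \eqref{curve}, a precise form of this inequality improves every power bound on $\eta$, and so $\eta$ vanishes. The counterexample is a binary tree of interactions which saturates both terms. As in Christ's construction \cite{C}, its low modes are driven by an infinite chain of higher ones.

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:compare} the comparison with $[A]$ and $[B]$. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}. Sections \ref{sec:kdv} and \ref{sec:fnls} treat the applications.

\section{Abstract theory}\label{sec:proof}

Throughout this section we assume $(N)$, $(R)$ and $(Y)_\ka$.

\subsection{Notation}
The left and right halves of an interval $M$ are $M^-$ and $M^+$. An \emph{array} on $K$ is a family $y=(y_J)_{J\in\D(K)}$ in $Y$. Its energy on $K'\in\D(K)$ is $e_{K'}(y):=(\sum_{J\in\D(K')}\|y_J\|_Y^2)^{1/2}$. The increments of a function form an array, but a general array need not be additive in $J$.

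For functions $u=(u_1,\dots,u_q)$ and $z\in Y$, set
\[
u^{M,l}[z]:=\big(u_1(a_{M^+}),\dots,u_{l-1}(a_{M^+}),\,z,\,u_{l+1}(a_M),\dots,u_q(a_M)\big).
\]
For a $q$-linear map $B$ we have
\begin{equation}\label{tele1}
B(u(a_{M^+}))-B(u(a_M))=\sum_{l=1}^qB\big(u^{M,l}[u_{l,M^-}]\big).
\end{equation}
If $H\in\D(K)$, then $[a_K,a_H]$ is partitioned by the intervals $M^-$ with $M\in\D(K)$ and $H\subset M^+$. Hence
\begin{equation}\label{tele2}
B(u(a_H))=B(u(a_K))+\sum_{M\in\D(K),\,H\subset M^+}\ \sum_{l=1}^qB\big(u^{M,l}[u_{l,M^-}]\big).
\end{equation}
Suppose that $H=M_0^+$, and that the first $i$ functions are evaluated at $a_H$ and the others at $a_{M_0}$. Then \eqref{tele2} remains true once the terms with $M=M_0$, $l>i$ are deleted.

For $u_1,\dots,u_p\in C(K;Y)$, define the linear operators $\cL^j_Mz:=N_{M^+}(u^{M,j}[z])$. By $(N)$, the Riemann sums $\sum_{J\in\D(K),|J|=k}N_J(u(a_J))$ converge in $X$ as $k\to0$. Two consecutive sums are compared by \eqref{tele1}, and we obtain
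\begin{equation}\label{sew}
\int_KN(t)(u(t))\,dt=N_K(u(a_K))+\sum_{M\in\D(K)}\sum_{j=1}^p\cL^j_Mu_{j,M^-}.
\end{equation}
The series is summed in order of decreasing length.

\subsection{Multilinear estimates}
The next lemma passes from constant arguments to arguments of finite energy.

\begin{lem}\label{lem:freeze}
Let $u_l$ be functions and $y^l$ arrays on $K$ with $\sup_K\|u_l\|_Y+e_K(y^l)\le A_l$ for $1\le l\le q$. Let $B_H$, $H\in\D(K)$, be $q$-linear maps from $Y^q$ to a Banach space such that
\[
\sum_{H\in\D(K')}\|B_H(g_1,\dots,g_q)\|^2\lec|K'|^{2\ka}\prod_l\|g_l\|_Y^2\qquad(K'\in\D(K)).
\]
Let $\ti B_H$ be the right-hand side of \eqref{tele2} for $B=B_H$, with $u_{l,M^-}$ replaced by $y^l_{M^-}$ and with any terms of the double sum deleted. Then
\[
\sum_{H\in\D(K')}\|\ti B_H\|^2\lec(|K||K'|)^\ka\prod_lA_l^2\qquad(K'\in\D(K)).
\]
\end{lem}

\begin{proof}
We may take $A_l=1$. We estimate each group of terms in $\ell^2(\D(K'))$. The term $B_H(u(a_K))$ contributes $O(|K'|^\ka)$. In the double sum, either $K'\subset M^+$ or $M\subset K'$.

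There are at most $n=\log_2(|K|/|K'|)$ intervals $M$ of the first kind. They contribute at most $C|K'|^\ka\sum_{M,l}\|y^l_{M^-}\|_Y\lec|K'|^\ka\sqrt n$.

For the intervals of the second kind with a given length $k$, the sets $\D(M^+)$ are disjoint. So they contribute at most $Ck^\ka\sum_le_K(y^l)\lec k^\ka$.

Summing over $k\le|K'|$, we get $O(|K'|^\ka(1+\sqrt n))=O((|K||K'|)^{\ka/2})$.
\end{proof}

Take $p$ functions and $p$ arrays as in the lemma. Let $\ti N_J$ be obtained by expanding $N_J(u(a_J))$ with \eqref{tele2} and replacing the increments by the arrays. Define $\ti\cL^j_M$ from $\cL^j_M$ in the same way, with $H=M^+$ and the $p-1$ functions $u_l$, $l\ne j$. Then, for every array $z$ and every $K'\in\D(K)$,
\begin{gather}
\sum_{J\in\D(K)}\|\ti N_J\|_Y^2\lec|K|^{2\ka}\prod_lA_l^2,\label{down}\\
\Big\|\sum_{M\in\D(K')}\ti\cL^j_Mz_{M^-}\Big\|_Y\lec(|K||K'|)^{\ka/2}e_{K'}(z)\prod_{l\ne j}A_l .\label{up}
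\end{gather}
Indeed, \eqref{down} is the lemma for $B_H=N_H$. For \eqref{up}, pair the sum with $f_0\in Y^*$, apply the Cauchy--Schwarz inequality in $M$, and use the lemma for $B_H=\Lambda_H^j$ with $f_0$ fixed. Applying \eqref{up} to tails shows that its series converges in $Y$.

\begin{lem}\label{lem:duhamel}
Let $u_1,\dots,u_p\in S(I)$ and $v(t)=\int_{a_I}^tN(t')(u(t'))\,dt'$. Then $v\in S(I)$, and
\[
e_{I'}(v)\lec|I'|^\ka\prod_l\|u_l\|_{S(I)}\qquad(I'\subset I).
\]
\end{lem}

\begin{proof}
Let the norms be one, and take as arrays the increments of the $u_l$, so that $\ti N_J=N_J(u(a_J))$ and $\ti\cL^j_M=\cL^j_M$. Write $v_K$ by \eqref{sew} for each $K\in\D(I')$. The first terms are controlled by \eqref{down} on $I'$. By \eqref{up} with $K'=K$, the series has norm at most $C|K|^\ka\sum_je_K(u_j)$. Finally,
\[
\sum_{K\in\D(I')}|K|^{2\ka}e_K(u_j)^2\lec|I'|^{2\ka}e_{I'}(u_j)^2 .
\]
This proves the estimate. It includes $\|v_{I'}\|_Y\lec|I'|^\ka$, so $v$ is continuous in $Y$.
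\end{proof}

\subsection{Proof of the main theorem}
Uniqueness rests on the following regularity statement.

\begin{prop}\label{prop:reg}
Assume $[A^*]$ or $[B^*]$, and let $\om\in C_TY$ solve \eqref{eq}. Then $e_I(\om)\le1$ for all sufficiently short intervals $I$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:reg}]
For $F\in C(I;Y)$, the primitive of $F$ has energy at most $C|I'|\sup\|F\|_Y$ on each $I'\subset I$. By this, Lemma \ref{lem:duhamel} and $(R)$, the right-hand side of \eqref{eq} is a contraction on a ball of $S([0,\tau])$ for small $\tau$. This gives existence.

Let $\om,\ti\om\in C_TY$ be solutions which agree on $[0,t_0]$, where $0\le t_0<T$, and let $I=[t_0,t_0+\tau]$. By Proposition \ref{prop:reg}, both are bounded in $S(I)$ as $\tau\to0$. The same estimates give
\[
\|\om-\ti\om\|_{S(I)}\le C\tau^\ka\|\om-\ti\om\|_{S(I)} .
\]
So they agree on $I$ for small $\tau$, and by continuity they agree on $[0,T]$.
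\end{proof}

In the rest of the section, $\om$ is a fixed solution and $F:=\cR[\om]$. Constants may depend on $\|\om\|_{C_TY}$ and $\|F\|_{C_TY}$.

\begin{proof}[Proof of Proposition \ref{prop:reg}, Case {$[B^*]$}]
Let $I=[a,b]$ be short. For $t\in[a,b)$, the contraction argument gives a solution $u^t\in S([t,b])$ of $\p_{t'}u=N(t')(u,\dots,u)+F$ with $u^t(t)=\om(t)$. Uniformly in $t$, we have $e_{I'}(u^t)\lec|I'|^\ka$.

By $(N)$ and the uniform continuity of $\om$, it follows that $\|u^t(t')-\om(t')\|_X=o(t'-t)$ uniformly as $t'-t\to0$. Then $[B^*]$ gives $\sup_{[t',b]}\|u^t-u^{t'}\|_X=o(t'-t)$. Fix $b'\in(a,b)$, add these bounds along an equal partition of $[a,b']$, and let the mesh tend to zero. We obtain $u^a(b')=\om(b')$. Hence $\om=u^a$ on $I$, and $e_I(\om)\lec|I|^\ka$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reg}, Case $[A^*]$}
The hypotheses $(Y)_\ka$ and $(X)_\de$ become weaker as the exponents decrease. We may therefore assume
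\begin{equation}\label{normal}
0<\de<\tfrac12,\qquad \si:=\tfrac12-\ka=\frac1{\beta_1+\beta_2},\qquad\beta_1:=3-4\de,\quad\beta_2:=2-2\de .
\end{equation}
Note that $\beta_1>\beta_2>1$ and $0<\si<\frac12$.

Fix an interval $I_*$. All intervals below belong to $\D(I_*)$, and a \emph{scale} is a number $2^{-n}|I_*|$ with $n\ge0$. Sums over $k$ run over scales. No constant will depend on $I_*$.

Let $\cL_M:=\sum_j\cL^j_M$ with $u_1=\dots=u_p=\om$, and let $G_J:=N_J(\om(a_J),\dots,\om(a_J))+\int_JF$. By \eqref{sew},
\begin{equation}\label{basic}
\om_K=G_K+\sum_{M\in\D(K)}\cL_M\om_{M^-}.
\end{equation}
The hypotheses give $\|\om_J\|_X\lec|J|$, $\|G_J\|_Y\lec|J|^\ka$ and
\begin{equation}\label{three}
\|\cL_Mz\|_X\lec|M|^\de\|z\|_X,\qquad\|\cL_Mz\|_X\lec|M|\,\|z\|_Y,\qquad\|\cL_Mz\|_Y\lec|M|^\ka\|z\|_Y .
\end{equation}
In particular, the series in \eqref{basic} converges absolutely in $X$.

For an array $x$ on $K$, let $[x]_K$ be the supremum of $\sum_L\|x_L\|_X$ over all families of intervals $L\in\D(K)$ with disjoint interiors and distinct lengths. For a scale $h$, define
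\[
\eta(h):=\max_{|K|=h}\ \min\big\{[\om-y]_K:\ y\text{ an array on }K,\ e_K(y)\le1\big\}.
\]
The minimum exists by weak compactness in $\ell^2(\D(K);Y)$. Taking $y=0$ shows that $\eta(h)\lec h$. We have to prove that $\eta(|I_*|)=0$ when $I_*$ is short.

We first use the minimizing arrays to regularize the coefficients in \eqref{basic}.

\begin{lem}\label{lem:coef}
For each scale $k$ there are vectors $G^k_J\in Y$ and operators $\cL^k_M$ on $Y$, equal to $G_J$ and $\cL_M$ when $|J|,|M|>k$, with the following properties. For all $J$ and $M$,
\begin{equation}\label{c1}
\|G_J-G^k_J\|_X\lec|J|^\de\eta(k),\qquad\|(\cL_M-\cL_M^k)z\|_X\lec|M|^\de\eta(k)\|z\|_Y .
\end{equation}
For every array $z$,
\begin{align}
e_K(G^k)^2&\lec|K|\,k^{-2\si}&&\text{if }|K|\ge k,\label{c2}\\
\Big\|\sum_{M\in\D(K)}\cL^k_Mz_{M^-}\Big\|_Y&\lec(k|K|)^{\ka/2}e_K(z)&&\text{if }|K|\le k.\label{c3}
\end{align}
In addition, $\|G^k_J\|_Y\lec|J|^\ka$ if $|J|\ge k$.
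\end{lem}

Here the superscript in $\cL^k_M$ is a scale; the operators $\cL^j_M$ of the individual arguments will not be used again after the proof.

\begin{proof}
On each interval of length $k$, choose a minimizing array $y$. Inside that interval, let $G^k_J:=\ti N_J+\int_JF$ and $\cL^k_M:=\sum_j\ti\cL^j_M$, formed with $u_l=\om$ and $y^l=y$.

Each difference in \eqref{c1} is a sum of terms in which one argument is $\om_L-y_L$. Here $L$ runs over the left halves appearing in \eqref{tele2}, which have disjoint interiors and distinct lengths. So \eqref{c1} follows from $(X)_\de$.

The bound \eqref{c3} is \eqref{up}. By \eqref{down}, $e_K(G^k)\lec k^\ka$ when $|K|=k$. This gives the last assertion. For larger $K$ it gives
\[
e_K(G^k)^2\lec\sum_{k\le k'\le|K|}\frac{|K|}{k'}\,k'^{2\ka}\lec|K|k^{-2\si}.\qedhere
\]
\end{proof}

The following inequality is the main step.

\begin{lem}\label{lem:step}
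There is $c_0\in(0,1)$ such that, for all scales $h_1\le h_2\le h$ and $\ell\le h$ with $h\le c_0(h_1h_2)^\si$,
\begin{equation}\label{step}
\eta(h)\lec h^\de\eta(h_2)+hh_1^{-\si}\big(\ell^{1/2}+\ell^{\de-1/2}\eta(h_2)\big)+h\sum_{k\le\ell}k^{2\de-1}\eta(h_1k/\ell).
\end{equation}
\end{lem}

\begin{proof}
Fix $I$ with $|I|=h$, and put $\mu:=(h_1h_2)^{-\si}$. Thus $h\le\mu h\le c_0$. Define arrays $y,z$ on $I$ by
\[
z_K:=\sum_{M\in\D(K)}\cL^{h_2}_My_{M^-},\qquad
y_K:=\begin{cases}G^{h_1}_K+z_K,&|K|\ge\ell,\\0,&|K|<\ell.\end{cases}
\]
This is a finite recursion from short intervals to long ones. We shall use $\ti y:=G^{h_2}+z$ as a competitor in the definition of $\eta(h)$.

\emph{Step 1: the energy of $\ti y$.} Let $|K|=h_2$. By \eqref{c3},
\[
e_K(z)^2\lec\sum_{k\le h_2}(h_2k)^\ka\sum_{K'\subset K,\,|K'|=k}e_{K'}(y)^2\lec h_2^{2\ka}e_K(y)^2 .
\]
Also $e_K(y)\le e_K(G^{h_1})+e_K(z)$. If $c_0$ is small, we can absorb the last term, and \eqref{c2} yields
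\begin{equation}\label{z1}
e_K(z)\lec h_2^{\ka}\,h_2^{1/2}h_1^{-\si}=\mu h_2\qquad(|K|=h_2).
\end{equation}

For $h_2\le k\le h$, let $q(k):=k^{-1}\max_{|K|=k}\|z_K\|_Y$. If $|K|=2k>h_2$, then
\[
z_K=z_{K^-}+z_{K^+}+\cL_Ky_{K^-},\qquad\|y_{K^-}\|_Y\lec k^\ka+kq(k).
\]
By \eqref{three}, $q(2k)\le(1+Ck^\ka)q(k)+Ck^{-2\si}$. Since $q(h_2)\lec\mu$ and $h_2^{-2\si}\le\mu$, we get $q(k)\lec\mu$ for all these $k$. Together with \eqref{z1}, this gives
\[
e_I(z)^2\lec\sum_{h_2\le k\le h}\frac hk(\mu k)^2\lec(\mu h)^2 .
\]
By \eqref{c2}, $e_I(G^{h_2})^2\lec hh_2^{-2\si}\le\mu h$. Therefore $e_I(\ti y)\le1$ if $c_0$ is small.

We also have $h^{1/2}\le h_2^\si$, so $\mu h\le h^{1/2}h_1^{-\si}$. Hence
\begin{equation}\label{ey}
e_I(y)\le e_I(G^{h_1})+e_I(z)\lec h^{1/2}h_1^{-\si}.
\end{equation}

\emph{Step 2: the error at scales above $\ell$.} Put
\[
E:=\sum_{M\in\D(I)}\big\|\cL_M\om_{M^-}-\cL^{h_2}_My_{M^-}\big\|_X=E_0+E_1<\infty,
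\]
where $E_0$ is the part with $|M|\le\ell$. Subtracting the definitions of $\ti y$ and $y$ from \eqref{basic} and using \eqref{c1}, we find
\begin{gather}
[\om-\ti y]_I\lec h^\de\eta(h_2)+E,\label{err}\\
\sum_{K\subset I,\,|K|=k}\|\om_K-y_K\|_X\lec hk^{\de-1}\eta(h_1)+E\qquad(\ell\le k\le h).\notag
\end{gather}
Write the summand of $E_1$ as $\cL_M(\om_{M^-}-y_{M^-})+(\cL_M-\cL_M^{h_2})y_{M^-}$. By \eqref{three}, \eqref{c1}, the Cauchy--Schwarz inequality and \eqref{ey},
\begin{align}
E_1&\lec\sum_{\ell\le k<h}k^\de\Big(hk^{\de-1}\eta(h_1)+E+\eta(h_2)(h/k)^{1/2}e_I(y)\Big)\notag\\
&\lec h\ell^{2\de-1}\eta(h_1)+h^\de E+hh_1^{-\si}\ell^{\de-1/2}\eta(h_2).\label{E1}
\end{align}

\emph{Step 3: the error at scales below $\ell$.} In $E_0$ we have $y_{M^-}=0$. Let $|M|=2k\le\ell$ and $k':=h_1k/\ell$, which is a scale. By \eqref{basic}, with $J=M^-$,
\[
\om_J=G_J^{k'}+(G_J-G_J^{k'})+\sum_{M'\in\D(J)}\cL_{M'}\om_{M'^-}.
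\]
Apply $\cL_M$. Use the second bound of \eqref{three} on the first term, and the first bound on the other two. By \eqref{c2} and \eqref{c1},
\[
\sum_{M\subset I,\,|M|=2k}\|\cL_M\om_{M^-}\|_X\lec k\,(h/k)^{1/2}\big(hk'^{-2\si}\big)^{1/2}+hk^{2\de-1}\eta(k')+k^\de E_0 .
\]
Since $\si<\frac12$, summation over $k$ gives
\begin{equation}\label{E0}
E_0\lec hh_1^{-\si}\ell^{1/2}+h\sum_{k\le\ell}k^{2\de-1}\eta(h_1k/\ell)+h^\de E_0 .
\end{equation}
Add \eqref{E1} and \eqref{E0}. For small $c_0$, the terms $h^\de E$ and $h^\de E_0$ are absorbed. Then \eqref{err} proves \eqref{step}.
\end{proof}

\begin{proof}[Conclusion of the proof]
Let $h_*>0$ be a small constant, and suppose that $|I_*|\le h_*/2$. Consider the statement
\begin{equation}\label{ind}
\eta(h)\le(h/h_*)^r\quad\text{for all scales }h .
\end{equation}
It holds for $r=1$ if $h_*$ is small. Assume it for some $r\ge1$. Fix a scale $h$ and put $\theta:=h/h_*$. Let $h_1,h_2,\ell$ be the largest scales not exceeding
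\[
h_*\theta^{\beta_1},\qquad h_*\theta^{\beta_2},\qquad h_*\theta^{2r},
\]
respectively. Each is more than half of its bound. We have $h_1\le h_2\le h$ and $\ell\le h$. By \eqref{normal}, $(h_1h_2)^\si\ge(h_*/2)^{2\si}\theta$. As $2\si<1$, Lemma \ref{lem:step} applies when $h_*$ is small.

We now have
\[
\eta(h_2)\le\theta^{\beta_2r},\qquad\eta(h_1k/\ell)\le\theta^{\beta_1r}\,k/\ell,\qquad hh_1^{-\si}\lec h_*^{1-\si}\theta^{\si\beta_2}\le h_*^{1-\si}\theta^\si .
\]
Moreover, $(2\de-1)+\beta_2=1$ and $2(2\de-1)+\beta_1=1$. So \eqref{step} gives
\[
\eta(h)\le C\Big(h_*^\de\theta^{r+\de}+h_*^{3/2-\si}\theta^{r+\si}+h_*^{\de+\ka}\theta^{r+\si}+h_*^{2\de}\theta^{r+1}\Big),
\]
with $C$ independent of $r$ and $h_*$. Thus, for a small $h_*$ independent of $r$, \eqref{ind} holds with $r+\min\{\de,\si\}$ in place of $r$.

By induction, \eqref{ind} holds for arbitrarily large $r$, so $\eta(|I_*|)=0$. The minimizing array is then $(\om_J)$ itself, and $e_{I_*}(\om)\le1$.
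\end{proof}

\section{Comparison with the conditions $[A]$ and $[B]$}\label{sec:compare}

We begin with a sufficient condition for $(Y)_\ka$.

\begin{lem}\label{lem:morrey}
Let $g\in H^b(I;Y)$ be continuous, with $\frac12<b<1$. Then $e_I(g)\lec|I|^{b-1/2}\|g\|_{H^b(I;Y)}$.
\end{lem}

\begin{proof}
By the Sobolev embedding and scaling,
\[
\|g_J\|_Y^2\lec|J|^{2b-1}\iint_{J\times J}\frac{\|g(t)-g(t')\|_Y^2}{|t-t'|^{1+2b}}\,dt\,dt' .
\]
Sum over the intervals of each length, and then over the lengths.
\end{proof}

\begin{prop}\label{prop:compare}
Consider \eqref{lattice} with $Y=\ell^2_s$, and assume $(A3)$. With $X+Y$ as the weaker space, $(N)$ holds. Condition $[A]$ implies $(Y)_{1/2}$ and $(X)_\de$. Condition $[B]$ implies $[B^*]$ and $(Y)_\ka$ for some $\ka>0$.
\end{prop}

\begin{proof}
The bound in $(N)$ is $(A3)$. Continuity in $t$ is clear for finitely supported arguments and follows in general by density. In particular, a function in $C_TY$ which solves \eqref{lattice} for each $n$ also solves \eqref{eq}.

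Assume $[A]$. Summing over the lengths $k$ in $\D(I)$,
\[
\sum_{J\in\D(I)}\Big|\int_Je^{it\phi}dt\Big|^2\lec\sum_{k\le|I|}\frac{|I|}k\min\{k,|\phi|^{-1}\}^2\lec\frac{|I|}{\LR\phi}.
\]
Apply Minkowski's inequality in $\ell^2(\D(I))$ to each coordinate of $\Lambda^j_J$. Then $(A1)$, or its dual form when $j\ge1$, gives $(Y)_{1/2}$.

Next, $|\int_Je^{it\phi}dt|\lec|J|^\de\LR\phi^{\de-1}$. So $(A2)$ gives the estimate in $(X)_\de$ for $X$. Since $\de<\frac12$, $(A1)$ gives it for $Y$. Hence it holds for $X+Y$.

Now assume $[B]$, and write $s=(1-\vartheta)s_1+\vartheta s_2$. Fix $j$ and normalized arguments $f_l$, $l\ne j$. Let $c(t)$ be the functional in the $j$-th argument associated with $N(t)$. Let $c_\mu$ be the one associated with $\A_g$, $g=\chi_{[\mu,\mu+1)}$, and the sequences $|f_l|$.

At regularity $s_1$, $[B]$ bounds $\sup_\mu\|c_\mu\|$. At regularity $s_2$, it bounds $\|\sum_\mu c_\mu\|$, which dominates $(\sum_\mu\|c_\mu\|^2)^{1/2}$ by positivity. Multilinear interpolation gives $\sum_\mu\|c_\mu\|^{2/\vartheta}\lec1$ at regularity $s$. For a smooth time cutoff $\chi$, we have $|\widehat{\chi c}(\tau)|\lec\sum_\mu\LR{\tau-\mu}^{-2}c_\mu$ in each coordinate. Therefore
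\[
\|\chi c\|_{H^{b-1}_t}^2\lec\sum_\mu\LR\mu^{2b-2}\|c_\mu\|^2\lec1\qquad\text{if }b<\tfrac{1+\vartheta}2 .
\]
Lemma \ref{lem:morrey}, applied to the primitive of $c$, gives $(Y)_\ka$ for every $\ka<\vartheta/2$.

For $[B^*]$ we use two facts from \cite[Section 2]{K}, with $\cR\equiv F$. First, if $Q$ is large in terms of $r$ and $|I|\le Q^{-1}$, every solution of norm at most $r$ satisfies
\[
u(t)-u(a_I)=\sum_{i\ge1}\cN_0^{(i)}[u]\Big|_{a_I}^t+\int_{a_I}^t\Big(F+\sum_{i\ge1}\big(\cN_R^{(i)}[u]+\cR^{(i)}[u]\big)\Big).
\]
Second, $\cN_0^{(i)}$, $Q^{-1}\cN_R^{(i)}$ and $\cR^{(i)}$ are multilinear forms in $u$ and $F$ of degree $(p-1)i+1$ and norm $O((CQ^{-\vartheta})^i)$. This bound holds on $Y$, and also when one argument and the output are measured in $X$. Both versions come from the same interpolation in the proof of \cite[Proposition 2.3]{K}, where the version in $X$ is applied to the last term of the expansion.

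The bound therefore holds with one argument and the output in $X+Y$. Subtract the identities for $u$ and $\ti u$. For large $Q$ we obtain
\[
\sup_I\|u-\ti u\|_{X+Y}\le\|u(a_I)-\ti u(a_I)\|_{X+Y}+\tfrac12\sup_I\|u-\ti u\|_{X+Y},
\]
which is $[B^*]$.
\end{proof}

\section{Counterexamples}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. The phase will be
\[
\phi=\psi(n)-\psi(n_1)-\psi(n_2)-\psi(n_3)
\]
for a dispersion relation $\psi:\Z\to\Z_{\ge0}$. The norm of $X$ will be $\|xf\|_{\ell^2}$ for a weight $0<x\le1$. As in Section \ref{sec:compare}, $(A3)$ implies $(N)$, and the estimate in $(A2)$ implies $(X)_\de$, also when $\de=0$.

It is enough to arrange these estimates and $(Y)_\ka$, and to find $u\in\ell^2$ such that
\begin{equation}\label{stat}
i\psi(n)u_n=\sum_{n=n_1+n_2+n_3}m\,u_{n_1}u_{n_2}u_{n_3},\qquad\sum_n\psi(n)|u_n|^2=\infty .
\end{equation}
Indeed, $\om_n(t)=e^{it\psi(n)}u_n$ is then a solution, continuous in $\ell^2$. Given $I$, choose for each $n$ with $\psi(n)|I|\ge1$ the length $k$ in $\D(I)$ with $\frac12<k\psi(n)\le1$. This shows that
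\[
e_I(\om)^2\gec|I|\sum_{\psi(n)|I|\ge1}\psi(n)|u_n|^2=\infty .
\]
So $\om$ differs from the solution of finite energy which Theorem \ref{thm:main} provides for the same initial value.

\subsection{The case $\de=0$}
For $n\ge1$, put
\[
\psi(n)=2^{2^n},\qquad x_n=\psi(n)^{-1},\qquad u_n=2^{-n},\qquad m(n,n+1,-1,0)=2i\psi(n).
\]
For $n\le0$, put $\psi(n)=0$ and $x_n=1$. Let $u_0=u_{-1}=1$, and let all other values of $u$ and $m$ be zero. Then \eqref{stat} holds, and $|\phi|\sim\psi(n)^2$ on the support of $m$. The quantities
\[
|m|\,|\phi|^{-1/2},\qquad x_n|m|,\qquad x_n|m|\,x_{n+1}^{-1}|\phi|^{-1}
\]
are bounded. They give $(A1)$, $(A3)$, and $(A2)$ with $\de=0$. By Section \ref{sec:compare}, $(Y)_{1/2}$ holds, and hence so does $(Y)_\ka$.

\subsection{A single interaction}
The other counterexamples are built from the following pieces. As before, $\si=\frac12-\ka$.

\begin{lem}\label{lem:block}
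Let $B_0,\dots,B_3\subset\Z$ be finite intervals on each of which $\psi$ is affine. Suppose that one of them has at most $d_0$ points, that $\psi$ has distinct slopes on the other three, and that one of these three has at most $D$ points. Let $m$ be supported on $B_0\times\dots\times B_3$. Assume that
\[
|m|\le\nu(d_0D)^{-1/2},\qquad|\phi|\sim\Omega\ge2\quad\text{on the support of }m .
\]
Then $\A_1:(\ell^2)^3\to\ell^2$ has norm at most $\nu$, and $(Y)_\ka$ holds with constant $O(\nu^2\Omega^{-1}D^{-2\si}\log\Omega)$.
\end{lem}

\begin{proof}
For the first claim, estimate the functions on the two short intervals in $\ell^1$, and the other two by the Cauchy--Schwarz inequality.

Fix $j$ and arguments $f_l$, $l\ne j$, of norm one. Write the functional in the $j$-th argument as $c(t)=\sum_{\mu\in\Z}e^{it\mu}c_\mu$, where $c_\mu$ comes from $\phi=\mu$. We claim that
\begin{equation}\label{plan}
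\sum_\mu\|c_\mu\|^2\le d_0\max|m|^2\le\nu^2/D .
\end{equation}
Let $n_*$ be the variable in the interval with at most $d_0$ points, and write $n_0=n$. Fix $\mu$, $n_*$ and one more variable. Since the slopes are distinct, the equations $n_0=n_1+n_2+n_3$ and $\phi=\mu$ determine the remaining two variables $n_a,n_b$. Conversely, $n_*,n_a,n_b$ determine $\mu$ and the fourth variable.

Suppose that $n_j$ is not $n_*$. For fixed $n_*$, the products $f_a(n_a)f_b(n_b)$ then have $\ell^2$ norm at most one in $(\mu,n_j)$. Summing over $n_*$ costs $d_0^{1/2}$. If $n_j$ is $n_*$, the Cauchy--Schwarz inequality in one further variable gives $\sum_\mu|c_\mu(n_*)|^2\le\max|m|^2$ for each $n_*$. This proves \eqref{plan}.

Let $g(t):=\sum_\mu e^{it\mu}c_\mu/(i\mu)$, so that $\Lambda^j_J=g_J$. The first claim gives $\|c(t)\|+\Omega\|g(t)\|\lec\nu$. Combining this with \eqref{plan} and Parseval's identity,
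\[
\int_I\big(\|c\|^2+\Omega^2\|g\|^2\big)\lec\nu^2\min\{|I|,D^{-1}\}\le\nu^2|I|^{2\ka}D^{-2\si}.
\]
If $|J|\le\Omega^{-1}$, we use $\|g_J\|^2\le|J|\int_J\|c\|^2$. Otherwise we use
\[
\|g_J\|^2\le4\sup_J\|g\|^2\lec\Omega^{-1}\int_J\big(\|c\|^2+\Omega^2\|g\|^2\big).
\]
There are $O(\log\Omega)$ lengths of the second kind. Summing over $J\in\D(I)$ completes the proof.
\end{proof}

\subsection{The case where \eqref{curve} fails}
Now $\si(5-6\de)>1$, which forces $\de<\frac12$. Choose $\rho_1\ge\rho_2>1$ such that
\begin{equation}\label{rho}
\rho_1<3-4\de,\qquad\rho_2<2-2\de,\qquad\si':=(\rho_1+\rho_2)^{-1}<\si .
\end{equation}
Let $A$ be a large constant, and let $\la_\emptyset$ be large depending on $A$. For finite words $v$ in the letters $1,2$, of length $|v|$, define
\[
\la_{v1}:=\la_v^{\rho_1},\qquad\la_{v2}:=\la_v^{\rho_2},\qquad\Omega_v:=\la_v^{2A-2\si'\rho_2}.
\]
Then $\la_v\le\la_{v2}\le\la_{v1}\ll\Omega_v$.

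\emph{The modes.} We choose intervals $U_v,W_v$ of positive integers with $\lceil\la_v\rceil$ and $\lceil\la_{v1}\rceil$ points, respectively. Set
\[
C_v:=U_v-W_v-U_{v2},\qquad C_v':=W_v-U_{v1}.
\]
These are intervals with about $\la_{v1}$ points. Start with $U_\emptyset$, and treat the words in order of length. For each $v$, place $W_v$, $U_{v2}$, $U_{v1}$ in this order, each far to the right of everything chosen before. Then $C_v$ and $C'_v$ lie far to the left. In this way all the intervals are disjoint and avoid $0$.

Let $\psi$ increase with slope $1$ from $\lceil\la_v\rceil$ on $U_v$, and with slope $2$ from $\lceil\Omega_v\rceil$ on $W_v$. Let $\psi=0$ elsewhere. Let $u$ be a positive constant on each interval, with
\[
\|u\|_{\ell^2(U_v)}=\|u\|_{\ell^2(C_v)}=\|u\|_{\ell^2(C'_v)}=2^{-|v|},\qquad\|u\|_{\ell^2(W_v)}=\la_v^{1-A}.
\]
Put $u_0=1$ and $u=0$ elsewhere. Since $\la_v\ge\la_\emptyset^{\rho_2^{|v|}}$, we have
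\begin{equation}\label{sum}
\sum_vC^{|v|}\la_v^{-\varepsilon}<\infty\qquad\text{for all }C,\varepsilon>0 .
\end{equation}
So $u\in\ell^2$, while $\sum_n\psi(n)|u_n|^2\ge\sum_v\la_v4^{-|v|}=\infty$. The weight is
\[
x=\la_v^{-A-1}\ \text{ on }U_v,\qquad x=\Omega_v^{\de-1}\ \text{ on }W_v,\qquad x=1\ \text{ elsewhere}.
\]

\emph{The interactions.} For each $v$ there are two:
\[
\text{(I)}\ \ (B_0,\dots,B_3)=(U_v,W_v,U_{v2},C_v),\qquad
\text{(II)}\ \ (B_0,\dots,B_3)=(W_v,U_{v1},\{0\},C'_v).
\]
On each of them put
\[
m(n,n_1,n_2,n_3):=\frac{i\psi(n)u_n}{\#B_1\,\#B_2\;u_{n_1}u_{n_2}u_{n_3}},
\]
and let $m=0$ otherwise. Every $n$ with $\psi(n)\ne0$ is the output of exactly one interaction. It has exactly $\#B_1\#B_2$ representations there, because $B_3=B_0-B_1-B_2$. Hence \eqref{stat} holds.

\emph{The estimates.} Write $\la=\la_v$ and $\Omega=\Omega_v$. In both interactions $|\phi|\sim\Omega$. Lemma \ref{lem:block} applies, the three slopes being $0,1,2$, with
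\begin{align*}
\text{(I)}\quad&d_0\sim\la,\quad D\sim\la^{\rho_2},\quad\nu\sim2^{|v|}\la^A,\\
\text{(II)}\quad&d_0=1,\quad D\sim\la^{\rho_1},\quad\nu\sim4^{|v|}\,\Omega\,\la^{1-A}.
\end{align*}
Let $x_j$ be the value of $x$ on $B_j$. The contributions of one interaction to the constants in $(Y)_\ka$, $(A3)$ and $(A2)$ are bounded by multiples of
\[
\nu^2\Omega^{-1}D^{-2\si}\log\Omega,\qquad\nu x_0,\qquad\nu x_0x_j^{-1}\Omega^{\de-1}\quad(j=1,2,3).
\]
When $x_j=1$, the third quantity is smaller than the second. Apart from the logarithm, each remaining quantity is $O(C^{|v|}\la^\xi)$, with the exponent $\xi$ given in the table. The terms $O(1)$ are independent of $A$.
\[
\begin{array}{l|c|c}
&\text{(I)}&\text{(II)}\\\hline
(Y)_\ka&-2(\si-\si')\rho_2&-2(\si-\si')\rho_1\\
(A3)&-1&(2\de-1)A+O(1)\\
(A2),\ j=1&-1&(\rho_1-3+4\de)A+O(1)\\
(A2),\ j=2&(\rho_2-2+2\de)A+O(1)&\text{(here }x_2=1\text{)}
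\end{array}
\]
By \eqref{rho}, all the exponents are negative when $A$ is large. We sum over the interactions by the triangle inequality, taking square roots in the case of $(Y)_\ka$, and use \eqref{sum}. This gives $(Y)_\ka$, $(A3)$ and $(A2)$, and completes the proof of Theorem \ref{thm:sharp}.\qed

\section{Application to modulated equations}\label{sec:kdv}

\begin{proof}[Proof of Theorem \ref{thm:kdv}]
After removing the linear flow, both equations take the form \eqref{eq} on $\Z\setminus\{0\}$, with $\cR=0$ and
\[
N(t)(f,g)_n=in\sum_{n=n_1+n_2}e^{iw(t)\Xi}f_{n_1}g_{n_2}.
\]
Let $n_{\max}:=\max\{|n|,|n_1|,|n_2|\}$. For KdV, $|\Xi|=3|nn_1n_2|$. For Benjamin--Ono, $|\Xi|=\big|n|n|-n_1|n_1|-n_2|n_2|\big|$. Thus $|\Xi|\gec n_{\max}^a$, with $a=2$ and $a=1$ respectively. In both cases the assumption is $a\rho>\frac32$.

Take $Y=\ell^2$ and $\|f\|_X=\sup_n|f_n|/|n|$. Condition $(N)$ follows from the Cauchy--Schwarz inequality and density. The sequence $k_n:=|n|^{1-a\rho}$ belongs to $\ell^2$, and
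\[
n_{\max}\Big|\int_Je^{iw(t)\Xi}dt\Big|\lec|J|^\gamma k_{n_1}.
\]
Consequently,
\[
\|N_J(f,g)\|_Y\lec|J|^\gamma\|kf\|_{\ell^1}\|g\|_Y\lec|J|^\gamma\|f\|_Y\|g\|_Y,\qquad
\|N_J(f,g)\|_X\lec|J|^\gamma\|f\|_X\|k\|_{\ell^2}\|g\|_Y .
\]
Since $\gamma>\frac12$, we have $\sum_{J\in\D(I)}|J|^{2\gamma}\lec|I|$, so the first bound gives $(Y)_{1/2}$. The second bound and symmetry give $(X)_\gamma$. Theorem \ref{thm:main} applies.
\end{proof}

\section{Application to the cubic fractional NLS}\label{sec:fnls}

We prove Theorem \ref{thm:fnls}. By \cite[Theorem 4.1]{K}, uniqueness holds when $s\ge\frac16$ and $s>\frac{1-\alpha}2$. So we may assume $s=\frac{1-\alpha}2\ge\frac16$. Let $\psi(\xi)=|\xi|^{2\alpha}$ and $\om_n=e^{-it\psi(n)}\widehat u_n$. Then
\[
\p_t\om_n=\mp i\sum_{n=n_1-n_2+n_3}e^{-it\Phi}\om_{n_1}\overline{\om_{n_2}}\om_{n_3},\qquad\Phi=\psi(n)-\psi(n_1)+\psi(n_2)-\psi(n_3).
\]
With $a=n_1-n_2$ and $b=n_3-n_2$,
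\begin{equation}\label{phase}
|\Phi|=\Big|\int_0^a\!\!\int_0^b\psi''(n_2+\xi+\xi')\,d\xi'\,d\xi\Big|\gec|a||b|\,(|n_2|+|a|+|b|)^{2\alpha-2}.
\end{equation}
Following \cite{K}, we take $Y=\ell^2_s$ and $X=\ell^\infty$, and put into $\cR$ the terms with $\min\{|a|,|b|\}\le|n_2|^{2s}$. The other terms form $N$. Condition $(N)$ follows from $H^{1/6}\subset L^3$. We check $(R)$, $(X)_\de$ for some $\de>0$, and $(Y)_{1/2}$.

\subsection{The remainder}
By symmetry, consider $|a|\le|n_2|^{2s}$. Then $\LR{n_1}\sim\LR{n_2}$. For dyadic $K$,
\[
\sum_{\LR{n_2}\sim K}|f_1(n_2+a)||f_2(n_2)|\lec K^{-2s}\varepsilon_K,\qquad\sum_K\varepsilon_K\lec\|f_1\|_Y\|f_2\|_Y,
\]
where $\varepsilon_K$ is independent of $a$. Since $|a|\lec K^{2s}$ and $n_3=n-a$, the trilinear sum is at most $C\|f_1\|_Y\|f_2\|_Y$ times the Hardy--Littlewood maximal function of $f_3$ at $n$. The maximal operator is bounded on $\ell^2_s$, because $\LR n^{2s}$ is a Muckenhoupt $A_2$ weight. This proves $(R)$.

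\subsection{The estimate in $X$}
Choose $\theta=1-\de\in(\frac1{2\alpha},1)$. By the Cauchy--Schwarz inequality, $(X)_\de$ follows if
\[
\sup_n\sum|\Phi|^{-2\theta}\LR{n_k}^{-2s}\LR{n_l}^{-2s}<\infty\qquad(1\le k<l\le3),
\]
where the sum is over $|a|,|b|>|n_2|^{2s}$. By symmetry we may assume $|a|\le|b|$.

If $|b|\le|n|/4$, all frequencies are comparable to $|n|$. By \eqref{phase}, this part is at most
\[
C|n|^{-4s}\sum_{|a|,|b|\gec|n|^{2s}}\big(|a||b||n|^{-4s}\big)^{-2\theta}\lec1 .
\]

If $|b|>|n|/4$ and $\LR{n_2}\sim K$, then $|b|\gec K$ and $|\Phi|\gec|a|K^{2\alpha-1}$. We keep only the weight $\LR{n_k}^{-2s}$, where $n_k$ is $n_2$ or $n_2+a$. Its sum over $n_2$ is $O(K^\alpha)$. Summing next over $|a|\gec K^{1-\alpha}$, we obtain
\[
K^{\alpha}\,K^{(1-\alpha)(1-2\theta)}\,K^{-2\theta(2\alpha-1)}=K^{1-2\theta\alpha},
\]
which is summable over dyadic $K$.

\subsection{The estimate in $Y$}
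The trilinear map defining $\cR$ is uniformly bounded on $Y$, so it satisfies $(Y)_{1/2}$. It therefore suffices to treat the full cubic term.

Let $v,v'$ be free waves with unit $L^2$ norm and frequencies of dyadic sizes $K\ge K'$. We claim that, for some $c>0$,
\begin{equation}\label{bil}
\|vv'\|_{L^2(J\times\T)}\lec|J|^{1/4}K'^s\big(1/K'+K'/K\big)^c .
\end{equation}
Put $L=|J|^{-1}$. Insert a time cutoff with Fourier support in $[-L,L]$, and use Plancherel's theorem and the Cauchy--Schwarz inequality. The square of the left-hand side is then at most
\[
C|J|\sup_{n,\mu}\#\big\{n':\LR{n'}\sim K',\ \LR{n-n'}\sim K,\ |\psi(n')+\psi(n-n')-\mu|\le L\big\}.
\]
If $K'\sim K$, the function of $n'$ in the last condition has second derivative $\gec K^{2\alpha-2}$ on the relevant range. So the count is $O(1+L^{1/2}K^{1-\alpha})$. If $K'\ll K$, its first derivative has size $\gec K^{2\alpha-1}$. So the count is $O(\min\{K',1+LK^{1-2\alpha}\})$. In both cases it is $O(1+L^{1/2}K'^{2s}(K'/K)^{\alpha-1/2})$, which proves \eqref{bil}. Conjugating either factor does not change the norm in \eqref{bil}.

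Fix $j$ and a length $k$ in $\D(I)$. By duality, we must estimate $\sum_{|J|=k}\Lambda_J$ when the $j$-th argument is a function $g_J$ depending on $J$, with $\sum_J\|g_J\|^2\le1$. Decompose the four arguments into frequencies $K_1\ge\dots\ge K_4$. Then $K_1\sim K_2$, and the Sobolev weights contribute $O((K_3K_4)^{-s})$.

Pair $K_1$ with $K_3$ and $K_2$ with $K_4$, and apply the Cauchy--Schwarz inequality on $I\times\T$. Use \eqref{bil} on each $J$ for the pair containing $g_J$, and on $I$ for the other pair. This gives the factor
\[
(k|I|)^{1/4}\big(1/K_3+K_3/K_1\big)^c\big(1/K_4+K_4/K_2\big)^c .
\]
It is summable in $K_3$ and $K_4$. The sum over $K_1\sim K_2$ is handled by the Cauchy--Schwarz inequality. Thus
\[
\sum_{J\in\D(I),\,|J|=k}\|\Lambda^j_J\|^2\lec(k|I|)^{1/2}\prod_{l\ne j}\|f_l\|^2 .
\]
Summing over $k$ gives $(Y)_{1/2}$. Theorem \ref{thm:fnls} now follows from Theorem \ref{thm:main}.\qed

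\end{document}
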